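\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\smallskip{\bf Proof.}}
  {\hfill$\blacksquare$\par\medskip}

\newcommand{\Pol}{{\rm Pol}({\mathbb C})_q}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bx}{\bar x}
\newcommand{\bxi}{\bar\xi}
\DeclareMathOperator{\tr}{tr}

\title{\bf THE GREEN FUNCTION OF THE QUANTUM DISC: AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Many formulae of complex analysis in the unit disc have counterparts in which
$z$ and $z^*$ no longer commute. Sinel'shchikov, Shklyarov and Vaksman
\cite{SSV1} found a number of them. The central one expresses the inverse of the
invariant Laplacian $\Box$ as an integral operator with an explicit kernel, the
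Green function of the quantum disc. We give a short proof of this theorem
(Theorem \ref{green} below), including the boundedness and invertibility of
$\Box$.

The statement does not mention quantum groups, but both earlier proofs known to
us depend on them. In \cite{SSV4} the Poisson equation is solved for one radial
function, and the answer is transported by $U_q\mathfrak{sl}_2$. This requires
the invariance of $\Box$ and of the integral, the cyclicity of the radial
function \cite{SSV2}, and the invariance of the kernel. The last is obtained in
\cite{SSV3} by analytic continuation on a quantum principal homogeneous space.
The invertibility of $\Box$ comes from a direct integral of unitary
representations \cite{SSV2}. Shklyarov \cite{Sh} treats the radial problem by the
spherical transform and retains the symmetry argument.

We use normal ordering instead. It turns $\Box$ into a $q$-difference operator,
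and the terms of the Green function into rational functions of commuting
variables. One polynomial identity then shows that the series for the Green
function telescopes under $\Box$. Invertibility follows from the positivity of
operators of the form $X^*X$. The only outside result used is the $q$-binomial
theorem.

For $q=1$ the identity in question is the familiar recurrence for Berezin
transforms, see \cite{AFR} and \cite[\S1.1]{Su}; it is the model for our argument.
Normal symbols are a standard tool of Berezin's method \cite{Be}, and the
description of $\dbar$ by a commutator can be found in \cite{Kl,KM}. The new
points are the direct verification of the recurrence for $0<q<1$, its use to sum
the series, and the proof of the bounds for $\Box$.

Sections 2--4 contain the definitions and the whole proof. Section 5 is a
supplement. It derives from the same recurrence the other theorem of \cite{SSV1},
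the formula for the Berezin deformation.

\section{Functions in the quantum disc and their symbols}

Fix $0<q<1$ and write
$$p=q^2,\qquad [m]=\frac{1-p^m}{1-p},\qquad (a;p)_n=\prod_{i=0}^{n-1}(1-ap^i),
\qquad c_{m,n}=\frac{(p^m;p)_n}{(p;p)_n}.$$
The $q$-binomial theorem \cite[\S1.3]{GR} says that, for $m\in{\mathbb N}$,
\begin{equation}\label{binom}
\frac1{(a;p)_m}=\sum_{n=0}^\infty c_{m,n}a^n .
\end{equation}

We take the definitions from \cite{SSV1}, in their matrix form. The $*$-algebra
$\Pol$ has one generator $z$, subject to $z^*z=pzz^*+1-p$. With $y=1-zz^*$ one has
\begin{equation}\label{rel}
z^*z=1-py,\qquad [z^*,z]=(1-p)y,\qquad yz=pzy,\qquad z^*y=pyz^*.
\end{equation}
This algebra acts in a Hilbert space with orthonormal basis $e_0,e_1,\ldots$ by
$$ze_n=(1-p^{n+1})^{1/2}e_{n+1},\qquad ye_n=p^ne_n.$$
The space $D(U)_q'$ of distributions consists of all matrices
$(f_{kj})_{k,j\ge0}$ in this basis, with entrywise convergence. The matrices with
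finitely many non-zero entries form the space $D(U)_q$ of finite functions. The
Lebesgue integral and the invariant integral are
$$\mu(f)=(1-p)\tr(fy),\qquad \nu(f)=(1-p)\tr(fy^{-1}).$$
The completion $L^2(d\nu)_q$ of $D(U)_q$ in the norm $\|f\|=\nu(f^*f)^{1/2}$ is
the space of matrices with $\sum|f_{kj}|^2p^{-j}<\infty$. Convergence in it
implies entrywise convergence.

The non-zero entries of $z^kz^{*j}$ are exactly those in the positions
$(k+n,j+n)$, $n\ge0$. Hence every distribution has a unique expansion
$f=\sum a_{kj}z^kz^{*j}$, in which the coefficients and the matrix entries
determine each other by finite triangular systems. The {\it symbol} of $f$ is the
formal series
$$\sigma(f)=\sum a_{kj}x^k\bx^j$$
in two independent commuting variables $x,\bx$. Entrywise convergence of
distributions is the same as coefficientwise convergence of symbols. We have
\begin{equation}\label{symb}
\sigma(z^ky^mz^{*j})=x^k\bx^j\,(x\bx;p)_m .
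\end{equation}
This follows by induction on $m$ from $y^{m+1}=y^m-p^mzy^mz^*$.

Kernels are the elements of $D(U\times U)_q'$, the entrywise completion of
$\Pol^{op}\otimes\Pol$. Braces indicate the product of this algebra, so that
$\{(a\otimes b)(c\otimes d)\}=ca\otimes bd$. Inside braces,
$z,z^*,\zeta,\zeta^*$ mean $z\otimes1$, $z^*\otimes1$, $1\otimes z$,
$1\otimes z^*$. A kernel $K$ acts on $f\in D(U)_q$ by
$$\int_{U_q}K(z,\zeta)f(\zeta)\,d\nu=({\rm id}\otimes\nu)(K(1\otimes f))
\in D(U)_q',$$
and the result depends continuously on $K$. Symbols of kernels are taken factor
by factor: $\sigma(a\otimes b)=\sigma(a)(x,\bx)\,\sigma(b)(\xi,\bxi)$.

\section{Differential forms and the operator $\Box$}

The $(0,1)$-forms are the expressions $f\,dz^*$, with the commutation rules
$dz^*\,z=pz\,dz^*$ and $dz^*\,z^*=p^{-1}z^*dz^*$. The operator $\dbar$ is defined
on $\Pol$ by the Leibniz rule and $\dbar z=0$, $\dbar z^*=dz^*$, and on
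distributions by continuity. Explicitly,
\begin{equation}\label{dbar}
\dbar f=\frac1{1-p}\,[f,z]\,y^{-1}dz^* .
\end{equation}
Indeed, $y^{-1}dz^*$ commutes with $z$ and $z^*$ by (\ref{rel}). So the right hand
side obeys the Leibniz rule. It also has the required values at $z$, $z^*$, and
it is continuous.

Forms with finite coefficients carry the norm $\|f\,dz^*\|=\mu(f^*f)^{1/2}$. The
Laplacian in $L^2(d\nu)_q$ is $\Box=-\dbar^*\dbar$.

\begin{proposition}\label{bounds}
The operator $\Box$ is bounded in $L^2(d\nu)_q$ and has a bounded inverse. More
precisely, $(1+q)^{-2}\le-\Box\le(1-q)^{-2}$, and
\begin{equation}\label{box}
(1-p)^2\,\Box f=z^*[f,z]-p\,[f,z]z^* .
\end{equation}
\end{proposition}

\begin{proof}
The substitution $F=(1-p)^{1/2}fy^{-1/2}$ identifies $L^2(d\nu)_q$ with the space
of Hilbert--Schmidt operators. In that space put
$$LF=zF,\qquad RF=Fz,\qquad VF=yF+Fy .$$
Then $L^*$, $R^*$ are the left and right multiplications by $z^*$, and $V\ge0$.
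Since $y^{1/2}z=qzy^{1/2}$, formula (\ref{dbar}) gives
$(1-p)\|\dbar f\|=\|(L-qR)F\|$. Thus $-(1-p)^2\Box$ becomes the bounded operator
$$A=(L-qR)^*(L-qR).$$
Undoing the substitution, we get (\ref{box}).

Left and right multiplications commute, so $S=L^*R+R^*L$ also equals $RL^*+LR^*$.
Average the inequalities $(L\mp R)^*(L\mp R)\ge0$ and $(L\mp R)(L\mp R)^*\ge0$,
and use $zz^*=1-y$, $z^*z=1-py$:
$$\pm S\le\tfrac12(L^*L+LL^*+R^*R+RR^*)=2-\tfrac12(1+q^2)V\le2-qV .$$
Hence $-2\le S+qV\le2$. Since
$$A=L^*L+q^2R^*R-qS=1+q^2-q(S+qV),$$
we have $(1-q)^2\le A\le(1+q)^2$. Now divide by $(1-q^2)^2$.
\end{proof}

The constants here are the ones stated in \cite{SSV1}. Formula (\ref{box}) extends
$\Box$ to a continuous operator in $D(U)_q'$. To describe it on symbols, let
$D_x\varphi=(\varphi(x)-\varphi(px))/((1-p)x)$, so that $D_xx^k=[k]x^{k-1}$, and
define $D_{\bx}$ likewise.

\begin{lemma}\label{boxsymb}
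For every distribution $f$,
$$\sigma(\Box f)=(1-x\bx)(1-px\bx)\,D_{\bx}D_x\,\sigma(f).$$
\end{lemma}

\begin{proof}
By continuity we may take $f=z^kz^{*j}$. Both sides vanish if $kj=0$. Otherwise
(\ref{rel}) gives $[z^{*j},z]=(1-p^j)yz^{*(j-1)}$ and
$[z^*,z^k]=(1-p^k)z^{k-1}y$. By (\ref{box}) and $pyz^*=z^*y$,
$$(1-p)^2\Box f=(1-p^j)\,[z^*,z^k]\,yz^{*(j-1)}
=(1-p^j)(1-p^k)\,z^{k-1}y^2z^{*(j-1)}.$$
Apply (\ref{symb}) with $m=2$.
\end{proof}

\section{The Green function}

Consider first $q=1$, and put
$\tau=(1-|z|^2)(1-|\zeta|^2)/|1-z\overline\zeta|^2$. The Green function is
$\ln(1-\tau)=-\sum\tau^m/m$, and
$$-\Box(\tau^m/m)=m\tau^{m+1}-(m-1)\tau^m .$$
So $\Box$ takes the $n$-th partial sum to $n\tau^{n+1}$, which is an approximate
identity. We shall do the same for $0<q<1$. The kernels that replace $\tau^m$ in
\cite{SSV1} are
\begin{equation}\label{Gm}
G_m=\left\{\left((1-\zeta\zeta^*)(1-z^*\zeta)^{-1}\right)^m
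\left((1-z^*z)(1-z\zeta^*)^{-1}\right)^m\right\},\qquad m\in{\mathbb N},
\end{equation}
where the inverses stand for geometric series. Let $I_m:D(U)_q\to D(U)_q'$ be the
integral operator with kernel $G_m$.

\begin{lemma}\label{kernel}
The symbol of $G_m$ is the rational function
\begin{equation}\label{gm}
g_m=\frac{(x\bx;p)_m\,(\xi\bxi;p)_m}{(x\bxi;p)_m\,(p\bx\xi;p)_m},
\end{equation}
and
\begin{equation}\label{Im}
I_mf=(1-p)\sum_{j,k\ge0}c_{m,j}c_{m,k}\,\tr(y^{m-1}z^{*k}fz^j)\;z^ky^mz^{*j}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=z^*\otimes z$, $b=z\otimes z^*$, $Y=\{1-z^*z\}=y\otimes1$ and
$\eta=1\otimes y$. By (\ref{rel}), $\{\eta a\}=p\{a\eta\}$ and $\{bY\}=p\{Yb\}$.
Move all the factors $\eta$ and $Y$ to the middle of (\ref{Gm}), and then use
(\ref{binom}):
$$G_m=\{(pa;p)_m^{-1}\,\eta^mY^m\,(b;p)_m^{-1}\}
=\sum_{j,k\ge0}p^jc_{m,j}c_{m,k}\;z^ky^mz^{*j}\otimes z^jy^mz^{*k}.$$
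Only finitely many terms contribute to each matrix entry. Now (\ref{gm}) follows
from (\ref{symb}) and (\ref{binom}). Formula (\ref{Im}) follows from the
definition of $\nu$, the relation $p^jy^{-1}z^j=z^jy^{-1}$, and the cyclicity of
the trace.
\end{proof}

The double series for $G_m$ also appears in \cite{SSV3,Sh}, and the normal form of
$y^m$ in \cite{SSV5}. The next statement is the main step.

\begin{proposition}\label{recur}
For $m\in{\mathbb N}$ and $f\in D(U)_q$,
\begin{equation}\label{rec}
-\frac{p^{m-1}}{[m]}\,\Box I_mf=[m]\,I_{m+1}f-[m-1]\,I_mf .
\end{equation}
\end{proposition}

\begin{proof}
Write $r=p^m$. By (\ref{gm}), $g_{m+1}=g_mP/Q$ with
$$P=(1-rx\bx)(1-r\xi\bxi),\qquad Q=(1-rx\bxi)(1-pr\bx\xi).$$
The substitution $x\mapsto px$ multiplies $g_m$ by
$\dfrac{(1-rx\bx)(1-x\bxi)}{(1-x\bx)(1-rx\bxi)}$. Therefore
$$D_xg_m=[m]\,\frac{\bxi-\bx}{1-rx\bxi}\cdot\frac{g_m}{1-x\bx}.$$
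The substitution $\bx\mapsto p\bx$ multiplies the last fraction by
$\dfrac{(1-rx\bx)(1-p\bx\xi)}{(1-px\bx)(1-pr\bx\xi)}$. Therefore
$$(1-x\bx)(1-px\bx)\,D_{\bx}D_xg_m=\frac{[m]}{1-p}\cdot\frac NQ\,g_m,$$
where
\begin{align*}
N&=\bx^{-1}\left((\bxi-\bx)(1-px\bx)(1-pr\bx\xi)
      -(\bxi-p\bx)(1-rx\bx)(1-p\bx\xi)\right)\\
 &=(r-p)(x\bxi+p\bx\xi)+p(1-r)(x\bx+\xi\bxi)-(1-p)(1+pr\,x\bx\xi\bxi)\\
 &=r^{-1}\left((p-r)Q-p(1-r)P\right).
\end{align*}
The first and third lines are both checked by expanding them into the second.
Since $p-r=p(1-p)[m-1]$ and $1-r=(1-p)[m]$, we obtain
$$(1-x\bx)(1-px\bx)\,D_{\bx}D_xg_m=p^{1-m}[m]\left([m-1]g_m-[m]g_{m+1}\right).$$
By Lemma \ref{boxsymb}, the left hand side is the symbol of
$(\Box\otimes{\rm id})G_m$, which is the kernel of $\Box I_m$.
\end{proof}

\begin{lemma}\label{limit}
If $f\in D(U)_q$, then $I_mf\in L^2(d\nu)_q$ for all $m\in{\mathbb N}$, and
$I_mf\to(1-p)f$ in $L^2(d\nu)_q$ as $m\to\infty$.
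\end{lemma}

\begin{proof}
We have $z^{*k}fz^j=0$ as soon as $j$ or $k$ is large. So the sum (\ref{Im}) runs
over a finite set that does not depend on $m$. Let $E_{kj}$ be the matrix units.
Then
$$\|y^m-E_{00}\|^2=(1-p)\sum_{n\ge1}p^{(2m-1)n},$$
which is finite for $m\ge1$ and tends to $0$. Left and right multiplications by
$z$ and $z^*$ are bounded in $L^2(d\nu)_q$, being multiples of $L,L^*,R,R^*$.
Finally, $c_{m,n}\to1/(p;p)_n$ and $z^ne_0=(p;p)_n^{1/2}e_n$. Hence the $(j,k)$
term of the sum lies in $L^2(d\nu)_q$ and converges there to
$$\frac{(fz^je_0,z^ke_0)}{(p;p)_j(p;p)_k}\;z^kE_{00}z^{*j}=f_{kj}E_{kj}.$$
These limits add up to $f$.
\end{proof}

We can now prove the theorem announced in \cite{SSV1} and first established in
\cite[Theorem 1.2]{SSV4}.

\begin{theorem}\label{green}
The operator $\Box$ has a bounded inverse in $L^2(d\nu)_q$. The series
$$G=-\sum_{m=1}^\infty\frac{q^{-2}-1}{q^{-2m}-1}\,G_m$$
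converges in $D(U\times U)_q'$, and for every $f\in D(U)_q$
$$\Box^{-1}f=\int_{U_q}G(z,\zeta)f(\zeta)\,d\nu .$$
\end{theorem}

\begin{proof}
The operators $\Box$ and $\Box^{-1}$ are bounded by Proposition \ref{bounds}. The
numbers $(q^{-2}-1)/(q^{-2m}-1)=p^{m-1}/[m]$ are summable. Each Taylor coefficient
of $g_m$ has a limit as $m\to\infty$, so the series for $G$ converges. Its
integral operator takes $f$ to
$$u=-\sum_{m=1}^\infty\frac{p^{m-1}}{[m]}\,I_mf ,$$
and this series converges in $L^2(d\nu)_q$ by Lemma \ref{limit}. Apply $\Box$
termwise. By (\ref{rec}), the equality $[0]=0$, and Lemma \ref{limit},
$$\Box u=\sum_{m=1}^\infty\left([m]I_{m+1}f-[m-1]I_mf\right)
=\lim_{n\to\infty}[n]\,I_{n+1}f=f .$$
Hence $u=\Box^{-1}f$.
\end{proof}

\section{Application to the Berezin deformation}

It is known that $[m-1]I_m$ is a $q$-analogue of the Berezin transform
\cite{SSV5}. We rederive the part of this fact that we need, and then read
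(\ref{rec}) as a difference equation in the deformation parameter.

Let $m>1$ be real and $t=p^{m-1}$; in \cite{SSV1} these parameters are
$2\alpha+1$ and $q^{4\alpha}$. Give ${\mathbb C}[z]$ the scalar product
$(\varphi,\psi)_t=(1-t)\tr(\psi^*\varphi\,y^{m-1})$. The monomials are orthogonal,
and (\ref{binom}) gives their norms, which are due to Klimek and Lesniewski
\cite{KL}:
$$(z^n,z^n)_t=(1-t)\sum_{i\ge0}(p^{i+1};p)_n\,t^i
=(1-t)(p;p)_n\sum_{i\ge0}c_{n+1,i}\,t^i=\frac{(p;p)_n}{(pt;p)_n}
=\frac1{c_{m,n}}.$$
Let $\widehat z$ be the multiplication by $z$. Its adjoint annihilates $1$ and
takes $c_{m,n}z^n$ to $c_{m,n-1}z^{n-1}$. By triangularity, as in Section 2, each
operator in ${\mathbb C}[z]$ has a unique entrywise convergent expansion
$\widehat f=\sum a_{kj}\widehat z^k\widehat z^{*j}$. The distribution
$f=\sum a_{kj}z^kz^{*j}$ is its {\it covariant symbol}.

For $f_1,f_2\in\Pol$, the deformed product $f_1*f_2$ is the expansion at $t=0$ of
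the covariant symbol of $\widehat f_1\widehat f_2$ (see \cite{SSV1,SSV6}). The
$c_{m,n}$ are polynomials in $t$ that do not vanish at $0$. So the coefficients of
this covariant symbol are rational in $t$ and regular at $0$. At $t=0$ the
operators $\widehat z,\widehat z^*$ satisfy the defining relation of $\Pol$, so
the constant term of $f_1*f_2$ is $f_1f_2$.

\begin{lemma}\label{difference}
The covariant symbol $F(t)$ of $\widehat z^{*a}\widehat z^b$ satisfies
\begin{equation}\label{qdiff}
(1-p)^2\,t\,\Box F(t)=(1-t)(1-pt)\left(F(t)-F(pt)\right).
\end{equation}
\end{lemma}

\begin{proof}
By rationality it is enough to treat $t=p^{m-1}$ with $m=2,3,\ldots$ Then
$y^{m-1}$ is of trace class, and (\ref{Im}) defines a distribution $I_mf$ for
every bounded operator $f$. Each matrix entry of either side of (\ref{rec}) has
the form $\tr(Cf)$ with $C$ of trace class. Such a functional is determined by its
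values on $D(U)_q$. Hence (\ref{rec}) holds for all bounded $f$, in particular for
$f=z^{*a}z^b$.

The series $K=\sum_nc_{m,n}z^n\bx^n=1/(z\bx;p)_m$ satisfies
$\widehat z^*K=\bx K$. Therefore
$\widehat z^{*a}\widehat z^bK=\sigma(F(t))(z,\bx)\cdot K$. Expanding the left hand
side in the orthogonal basis of monomials, we get
$$\sigma(F(t))=(x\bx;p)_m\sum_{j,k\ge0}c_{m,j}c_{m,k}\,
(z^{b+j},z^{a+k})_t\;x^k\bx^j .$$
Here $(z^{b+j},z^{a+k})_t=(1-t)\tr(y^{m-1}z^{*k}fz^j)$. So (\ref{symb}) and
(\ref{Im}) give $F(t)=[m-1]I_mf$, and likewise $F(pt)=[m]I_{m+1}f$. Now
(\ref{qdiff}) is (\ref{rec}) multiplied by $-(1-t)(1-pt)$.
\end{proof}

The answer involves the polynomials
$$P_j(\lambda)=\sum_{k=0}^j\frac{(p^{-j};p)_k}{(p;p)_k^2}\,p^k
\prod_{i=0}^{k-1}\left(1-p^i((1-p)^2\lambda+1+p)+p^{2i+1}\right).$$
If $uv=p$ and $u+v=(1-p)^2\lambda+1+p$, the product equals $(u;p)_k(v;p)_k$. Thus
the $P_j$ are rescaled Al-Salam--Chihara polynomials with base $p$ and both
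parameters equal to $q$; this identification is credited to Koelink in
\cite{SSV6}. Their classical generating function \cite[\S3.8]{KS} reads
\begin{equation}\label{gen}
\sum_{j\ge0}P_j(\lambda)t^j=\frac{(pt;p)_\infty^2}{(ut;p)_\infty(vt;p)_\infty}.
\end{equation}

Let $M(f_1\otimes f_2)=f_1f_2$, and put
$$\widetilde\Box(f_1\otimes f_2)=p^{-1}\left(h_1\otimes h_2
-(1+p^{-1})\,h_1z^*\otimes zh_2+p^{-1}h_1z^{*2}\otimes z^2h_2\right).$$
Here $h_1,h_2$ are the partial derivatives defined by $\dbar f_1=h_1\,dz^*$ and
$\partial f_2=(\dbar f_2^*)^*=dz\,h_2$. By (\ref{dbar}),
\begin{equation}\label{h}
[f_1,z]=(1-p)h_1y,\qquad [z^*,f_2]=(1-p)yh_2 .
\end{equation}

\begin{theorem}\label{star}
For all $f_1,f_2\in\Pol$,
$$f_1*f_2=(1-t)\sum_{j\ge0}t^j\,M\left(P_j(\widetilde\Box)(f_1\otimes f_2)\right).$$
\end{theorem}

\begin{proof}
Both sides commute with the left multiplication of $f_1$ by $z$ and with the right
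multiplication of $f_2$ by $z^*$. So we may assume that $f_1\otimes f_2$ lies in
${\mathbb C}[z^*]\otimes{\mathbb C}[z]$. This subspace is preserved by
$\widetilde\Box$. On it, (\ref{box}) and (\ref{h}) give
$$\Box(f_1f_2)=\frac{p}{1-p}\,h_1y\,[z^*,f_2]=p\,h_1y^2h_2
=M\widetilde\Box(f_1\otimes f_2),$$
because $1-(1+p^{-1})z^*z+p^{-1}z^{*2}z^2=p^2y^2$. We must therefore show that
$$f_1*f_2=\Phi(t,\Box)(f_1f_2),\qquad
\Phi(t,\lambda)=(1-t)\sum_{j\ge0}P_j(\lambda)t^j .$$

By (\ref{gen}), $(1-ut)(1-vt)\Phi(t,\lambda)=(1-t)(1-pt)\Phi(pt,\lambda)$. Also
$(1-ut)(1-vt)=(1-t)(1-pt)-(1-p)^2\lambda t$. Hence $\Phi(t,\Box)(f_1f_2)$ is a
formal solution of (\ref{qdiff}) with constant term $f_1f_2$. By Lemma
\ref{difference}, so is $f_1*f_2$. There is only one such solution $\sum F_nt^n$,
since the coefficient of $t^n$ in (\ref{qdiff}) expresses $(1-p^n)F_n$ through the
preceding coefficients.
\end{proof}

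Theorem \ref{star} was first proved in \cite[Theorem 8.4]{SSV5}. The reduction in
the first paragraph of our proof follows \cite{SSV5,SSV6}. Equation (\ref{qdiff})
takes the place of the quantum symmetry and the Fourier transform used there.

\begin{thebibliography}{99}

\bibitem{AFR} P. Ahern, M. Flores, W. Rudin, {\it An invariant
volume-mean-value property}, J. Funct. Anal. {\bf 111} (1993), 380--397.

\bibitem{Be} F. A. Berezin, {\it General concept of quantization}, Commun. Math.
Phys. {\bf 40} (1975), 153--174.

\bibitem{GR} G. Gasper, M. Rahman, {\it Basic Hypergeometric Series}, Cambridge
University Press, 1990.

\bibitem{Kl} S. Klimek, {\it A note on noncommutative holomorphic and harmonic
functions on the unit disk}, arXiv:math/0409040.

\bibitem{KL} S. Klimek, A. Lesniewski, {\it A two-parameter quantum deformation
of the unit disc}, J. Funct. Anal. {\bf 115} (1993), 1--23.

\bibitem{KM} S. Klimek, M. McBride, {\it D-bar operators on quantum domains},
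arXiv:1001.2216.

\bibitem{KS} R. Koekoek, R. F. Swarttouw, {\it The Askey-scheme of hypergeometric
orthogonal polynomials and its $q$-analogue}, Report 98-17, Delft University of
Technology, 1998.

\bibitem{Sh} D. Shklyarov, {\it $q$-Analogues for Green functions for powers of
the invariant Laplacian in the unit disc}, arXiv:math/0101178.

\bibitem{SSV1} S. Sinel'shchikov, D. Shklyarov, L. Vaksman, {\it On function
theory in quantum disc: integral representations}, arXiv:math/9808015.

\bibitem{SSV2} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it On function
theory in quantum disc: covariance}, arXiv:math/9808037.

\bibitem{SSV3} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it On function
theory in quantum disc: invariant kernels}, arXiv:math/9808047.

\bibitem{SSV4} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it On function
theory in quantum disc: $q$-differential equations and Fourier transform},
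arXiv:math/9809002.

\bibitem{SSV5} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it On function
theory in quantum disc: a $q$-analogue of Berezin transform}, arXiv:math/9809018.

\bibitem{SSV6} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it $q$-Analogue of
the Berezin quantization method}, arXiv:math/9904173.

\bibitem{Su} D. Su\'arez, {\it The eigenvalues of limits of radial Toeplitz
operators}, arXiv:0710.0797.

\end{thebibliography}

\end{document}
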